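# Exact rates for the internal dynamics of wandering domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira proved that the qualitative behaviour of hyperbolic distances between orbits propagates from an open subset of a wandering domain to the whole domain. Ferreira and Rempe then classified the possible behaviours. We show that the *rate of convergence* also propagates, and we compute it. This holds in every non-contracting wandering domain. In contracting domains it holds under a condition that is optimal even for entire functions, and without that condition it holds with a Hölder loss. Under the same condition, contracting domains split into three types, modelled on the plane, a cylinder and a line.

## 1. Introduction

Let $U$ be a wandering domain of a meromorphic function $f$, and let $U_n$ be the Fatou component containing $f^n(U)$. Hyperbolic metrics have curvature $-1$. By the Schwarz–Pick lemma,
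$$u_n(z,w):=d_{U_n}(f^n(z),f^n(w))$$
decreases to a limit $u(z,w)$. The domain is *contracting* if $u\equiv0$.

Fix $z_0\in U$ whose orbit $z_n=f^n(z_0)$ contains no critical point. Let $\lambda_n\in(0,1]$ be the hyperbolic distortion of $f:U_n\to U_{n+1}$ at $z_n$, and put
$$\Lambda_n=\lambda_0\cdots\lambda_{n-1},\qquad \Lambda=\lim\Lambda_n .$$
Let $\iota_n\in(0,\infty]$ be the injectivity radius of $U_n$ at $z_n$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$ for a constant $C$. Estimates written with $O(\cdot)$ need only hold for large $n$.

### Previous results

* Benini, Evdoridou, Fagella, Rippon and Stallard [3] proved that simply connected wandering domains of entire functions are contracting, semi-contracting or eventually isometric. They also gave sufficient conditions for exponential and super-exponential contraction.
* Ferreira [7, Theorem 1.1] treated arbitrary connectivity. If one of these three behaviours holds for $u_n(p,w)$ for all $w$ near $p$, then it holds for all $w\in U$. In the isometric case he assumes that the stabilisation time is locally uniform.
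* The strongest result I know is the classification of Ferreira and Rempe [8]. It has six types: one contracting and five non-contracting. When $U$ is non-contracting and $\iota_n\to0$, they obtain a contracting foliation by level curves of a harmonic function. They also show that grand orbits in non-contracting domains are either discrete or locally contained in leaves of this foliation.

The classification in [8] is qualitative, and leaves the contracting case undivided. That case can be wild: grand orbits can be dense [8], and discrete and indiscrete grand orbit relations can coexist [6].

### New results

For $0<r<1$ define
$$P_n(x)=x\,\frac{x+\lambda_n}{1+\lambda_nx},\qquad x_0(r)=r,\qquad x_{n+1}(r)=P_n(x_n(r)).$$
We call $U$ **tame** if, for some choice of $z_0$,
$$x_n(r)=O(\Lambda_n)\quad\text{for every }r\in(0,1).\tag{T}$$
For tame $U$ we always use such a base point.

**Proposition 1.** *Every non-contracting wandering domain is tame. Condition (T) holds whenever $\Lambda_{n+1}\ge c\Lambda_n^q$ for all $n$, with $c>0$ and $q<2$.*

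Thus (T) covers $\inf\lambda_n>0$, and even $\Lambda_n\asymp\exp(-1.99^n)$. For tame $U$ we shall see that $\iota=\lim\iota_n/\Lambda_n$ exists in $[0,\infty]$. Put
$$R_n=\begin{cases}\Lambda_n-\Lambda&\text{if }\iota>0,\\ \Lambda_n-\Lambda+\iota_n&\text{if }\iota=0.\end{cases}$$

**Theorem A (rates propagate).** *Let $p\in U$ and $\varepsilon_n\ge0$. Suppose that*
$$u_n(p,w)-u(p,w)=O(\varepsilon_n)\quad\text{for each $w$ in a neighbourhood of $p$},\tag{1}$$
*with no uniformity in $w$. Let $K\subset U$ be compact.*

1. *If $U$ is tame, then $\sup_{K\times K}(u_n-u)=O(\varepsilon_n)$. More precisely, $\sup_{K\times K}(u_n-u)=O(R_n)$ holds in every tame domain, and (1) is equivalent to $R_n=O(\varepsilon_n)$.*
2. *For arbitrary $U$, there is $\alpha>0$ with $\sup_{K\times K}(u_n-u)=O(\varepsilon_n^\alpha)$.*

**Theorem B (exact asymptotics).** *Let $U$ be tame. Then $\iota$ exists, and $u_n/\Lambda_n$ converges locally uniformly on $U\times U$ to a function $\kappa$, described as follows.*

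1. *If $\iota>0$, there are a plane domain $S$, with a complete conformal metric of curvature $-\Lambda^2$, and a non-constant holomorphic map $\Phi:U\to S$ such that*
$$\kappa(z,w)=\operatorname{dist}_S(\Phi(z),\Phi(w)).$$
*We have $f^n(z)=f^n(w)$ for some $n$ if and only if $\Phi(z)=\Phi(w)$. If $\Lambda=0$, then $S$ is the flat plane or a flat cylinder.*

2. *If $\iota=0$, there are a dense subgroup $G\subset\mathbb R$ and a non-constant multivalued holomorphic function $\Psi$ on $U$ with additive periods in $G$. The harmonic function $h=\operatorname{Im}\Psi$ takes values in an interval $I$, and one of the following holds:*
$$\begin{array}{lll}\Lambda>0,&I=(0,\pi),&u(z,w)=\left|\log\tan\frac{h(z)}2-\log\tan\frac{h(w)}2\right|;\\[2pt] \Lambda>0,&I=(0,\infty),&u(z,w)=|\log h(z)-\log h(w)|;\\[2pt] \Lambda=0,&I=\mathbb R,&\kappa(z,w)=|h(z)-h(w)|.\end{array}$$
*We have $f^n(z)=f^n(w)$ for some $n$ if and only if $\Psi(z)-\Psi(w)\in G$. For large $n$ there are positive $\ell_n\in G$, with $\ell_n\asymp\iota_n/\Lambda_n$, such that each element of $G$ lies in $\ell_n\mathbb Z$ for all sufficiently large $n$.*

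In particular, in a tame domain either all grand orbits are discrete, or all are indiscrete and lie in level sets of $h$. So the wild phenomena mentioned above force $\limsup\log\Lambda_{n+1}/\log\Lambda_n\ge2$.

In non-contracting domains we determine the order of the error for every individual pair. Put $\theta_n=0$ if $\iota>0$, and
$$\theta_n(z,w)=\operatorname{dist}\big(\operatorname{Re}(\Psi(z)-\Psi(w)),\,\ell_n\mathbb Z\big)\quad\text{if }\iota=0.$$
For $z,w$ in a compact set, $\Psi$ is evaluated at lifts in a fixed compact subset of the universal cover. Only finitely many periods are then involved, so the choice of lifts is irrelevant for large $n$.

**Theorem C (two-sided error term).** *Let $U$ be non-contracting and $K\subset U$ compact. For all large $n$, uniformly on $K\times K$,*
$$u_n^2-u^2\ \asymp\ (\Lambda_n-\Lambda)\,u^2+\theta_n^2 .$$

**Theorem D (sharpness).**

1. *Let $(\lambda_n^*)\subset(0,1]$ be any sequence violating (T). There is an entire function with a wandering domain satisfying $\Lambda_n\asymp\lambda_0^*\cdots\lambda_{n-1}^*$, and a sequence $(\varepsilon_n)$, such that (1) holds with $p=z_0$, but $u_n(z_0,w')-u(z_0,w')\ne O(\varepsilon_n)$ for some $w'\in U$.*
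2. *For each $\alpha\in(0,1]$ there is such an example with $\Lambda_{n+1}\asymp\Lambda_n^2$ in which even the bound $O(\varepsilon_n^\alpha)$ fails at $w'$.*
3. *Every domain $S\subset\mathbb C$, and each of the three intervals $I$, occurs in Theorem B for some meromorphic function.*

The new results are Theorems A, C and D, and the contracting case of Theorem B. For $\Lambda>0$, Theorem B is an explicit form of the structure found in [8].

The idea of taking limits of deck groups comes from [8], following the use of geometric limits in [7]. Here we first rescale by $\Lambda_n$, so that a limit survives in the contracting case. Normalising compositions by their derivative goes back to Koenigs. For non-autonomous maps of the disc, see Pommerenke [10] and the straightening theorem of Abate and Short [1].

## 2. The condition (T)

Write $x_n=x_n(r)$. Direct calculation gives
$$\frac{x_{n+1}}{\lambda_nx_n}=1+\frac{(1-\lambda_n^2)x_n}{\lambda_n(1+\lambda_nx_n)},\qquad x_n-x_{n+1}=\frac{(1-\lambda_n)x_n(1-x_n)}{1+\lambda_nx_n}.$$
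Thus $x_n$ is non-increasing, and it tends to $0$ if $\Lambda=0$. Also $x_n/\Lambda_n$ is non-decreasing, and it is bounded if and only if
$$\sum_n(1-\lambda_n)x_n/\lambda_n<\infty.\tag{2}$$

**Proof of Proposition 1.** If $\Lambda>0$, then (T) is trivial. If $\Lambda=0$ for every admissible base point, then the distortion of $f^n$ tends to zero everywhere in $U$. Dominated convergence along paths then gives $u\equiv0$. This proves the first statement.

For the second, assume $\Lambda=0$ and fix $\max(q-1,0)<\vartheta<\beta<k<1$. Put $L_n=-\log\Lambda_n$, $l_n=-\log\lambda_n$ and $y_n=-\log x_n$. For large $n$ we have $l_n\le\vartheta L_n$.

With $m=\max(x_n,\lambda_n)$ and $\mu=\min(x_n,\lambda_n)$,
$$\frac{x_{n+1}}{x_n}=\frac{m+\mu}{1+m\mu}\le m\Big(1+\frac\mu m(1-m^2)\Big).$$
For large $n$ we have $\frac\mu m(1-m^2)\le(1-k)\log(1/m)$. This is clear if $m\le e^{-1/(1-k)}$. Otherwise it follows from $\mu\le x_n\to0$ and $1-m^2\le2\log(1/m)$. Hence
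$$y_{n+1}-y_n\ge k\min(y_n,l_n).$$

Let $\omega_n=\min(y_n/L_n,\beta)>0$. Both $y_n$ and $l_n$ are at least $\omega_nl_n/\beta$, so
$$\frac{y_{n+1}}{L_{n+1}}\ge\omega_n\Big(1+\Big(\frac k\beta-1\Big)\frac{l_n}{L_{n+1}}\Big).$$
Since $L_n\to\infty$, the series $\sum l_n/L_{n+1}=\sum(1-L_n/L_{n+1})$ diverges. So eventually $\omega_n=\beta$, that is, $x_n\le\Lambda_n^\beta$.

With $s=\beta-\vartheta\in(0,1)$, we get for large $n$
$$(1-\lambda_n)x_n/\lambda_n\le(1-\lambda_n)\Lambda_n^s\le(\Lambda_n^s-\Lambda_{n+1}^s)/s.$$
The right side telescopes, proving (2). ∎

**Lemma 2.** *If $x_n(r)/\Lambda_n$ is unbounded and $r<r'<1$, then $Q_n:=x_n(r')/x_n(r)\to\infty$.*

*Proof.* With $x_n'=x_n(r')$,
$$\frac{Q_{n+1}}{Q_n}=1+\frac{(1-\lambda_n^2)(x_n'-x_n)}{(x_n+\lambda_n)(1+\lambda_nx_n')}.$$
So $Q_n$ is non-decreasing and $x_n'-x_n\ge(Q_0-1)x_n$. If $Q_n$ were bounded, then $\sum(1-\lambda_n)x_n/(x_n+\lambda_n)$ would converge. Terms with $\lambda_n\le x_n$ are at least $(1-r)/2$, so eventually $x_n<\lambda_n$. Then (2) would hold, a contradiction. ∎

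## 3. Proof of Theorem B

### Rescaling

For $0\le s\le1$, equip $\{|\zeta|<1/s\}$ with the complete metric $2|d\zeta|/(1-s^2|\zeta|^2)$ of curvature $-s^2$. For $s=0$ the space is $\mathbb C$. Denote this space by $(M_n,d_n)$ when $s=\Lambda_n$, and by $(M,d)$ when $s=\Lambda$.

Then $M_0=\mathbb D$, the $M_n$ increase to $M$, $d\le d_n$, and $d_n\to d$ locally uniformly. Let $B_R$ be the closed $d$-ball of radius $R$ about $0$. "Bounded" will refer to $d$.

Choose universal coverings $\pi_n:M_n\to U_n$ with $\pi_n(0)=z_n$ and deck groups $\Gamma_n$. They are local isometries from $d_n$ to $d_{U_n}/\Lambda_n$. The lifts $f_n:M_n\to M_{n+1}$ of $f$ fixing $0$ satisfy $|f_n'(0)|=1$. Rotating the $\pi_n$ successively, we arrange that $f_n'(0)=1$. Put $f_{n,m}=f_{m-1}\circ\dots\circ f_n$.

**Lemma 3.** *The locally uniform limits $H_n=\lim_{m}f_{n,m}:M_n\to M$ exist. They satisfy $H_{n+1}\circ f_n=H_n$, $H_n(0)=0$ and $H_n'(0)=1$. Moreover, $H_n\to\mathrm{id}$ locally uniformly on $M$.*

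*Proof.* The map $\hat f(\xi)=\Lambda_{n+1}f_n(\xi/\Lambda_n)$ is a self-map of $\mathbb D$ fixing $0$ with derivative $\lambda_n$. By the Schwarz–Pick lemma, $\hat f(\xi)/\xi=(\lambda_n+\omega)/(1+\lambda_n\omega)$ for some $\omega$ with $|\omega|\le|\xi|$. Hence
$$|\hat f(\xi)|\le P_n(|\xi|),\qquad\Big|\frac{\hat f(\xi)}{\lambda_n\xi}-1\Big|\le\frac{2(1-\lambda_n)|\xi|}{\lambda_n(1-|\xi|)}.$$
Suppose $|\zeta|\le x_n(r)/\Lambda_n$. Then for all $m\ge n$ we have $|f_{n,m}(\zeta)|\le x_m(r)/\Lambda_m$ and
$$f_{n,m+1}(\zeta)=f_{n,m}(\zeta)(1+\eta_m),\qquad|\eta_m|\le\frac2{1-r}\cdot\frac{(1-\lambda_m)x_m(r)}{\lambda_m}.$$
By (2), $f_{n,m}$ converges uniformly on this disc. Also, the supremum of $|H_n(\zeta)/\zeta-1|$ over this disc tends to $0$ as $n\to\infty$.

For fixed $n$, these discs exhaust $M_n$ as $r\to1$. For fixed $r$, they increase with $n$. This proves both convergence statements. Finally, $H_n$ is non-constant, hence open, so it takes values in $M$. ∎

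By Cauchy's estimates, for each $R$ the map $H_n$ is injective on $B_R$ for large $n$, and
$$d(H_na,H_nb)/d_n(a,b)\to1\quad\text{uniformly for distinct }a,b\in B_R.\tag{3}$$

### The limit group

The orientation-preserving isometries of the space with parameter $s$ are the maps
$$\zeta\mapsto\frac{v\zeta+a}{1+s^2\bar av\zeta},\qquad|v|=1,\quad|a|<1/s.$$
Call such a map *non-elliptic* if it is the identity or has no fixed point. By the trace criterion for $s>0$, and directly for $s=0$, this is equivalent to
$$|1-v|\le2s|a|.\tag{4}$$

For $\gamma\in\Gamma_n$ and $m\ge n$, let $\gamma_m\in\Gamma_m$ be the unique element with $f_{n,m}\circ\gamma=\gamma_m\circ f_{n,m}$. Then $\gamma_m(0)\to H_n(\gamma0)\in M$. So every subsequence of $(\gamma_m)$ has a further subsequence converging to an isometry $g$ of $M$, and $H_n\circ\gamma=g\circ H_n$. Since $H_n$ is open, this equation determines $g$.

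Thus $\chi_n(\gamma):=\lim\gamma_m$ exists and defines a homomorphism, with
$$H_n\circ\gamma=\chi_n(\gamma)\circ H_n,\qquad\chi_m(\gamma_m)=\chi_n(\gamma).$$
Let $G$ be the increasing union of the groups $\chi_n(\Gamma_n)$. Its elements are non-elliptic, because (4) passes to the limit. By construction:

$(*)$ Each $g\in G$ equals $\chi_n(\gamma_n)$ for all large $n$, where $\gamma_n\in\Gamma_n$ and $\gamma_n\to g$.

**Lemma 4.**

(a) *Locally uniformly on $M\times M$,*
$$e_n(a,b):=d_{U_n}(\pi_na,\pi_nb)/\Lambda_n\ \longrightarrow\ e(a,b):=\inf_{g\in G}d(a,gb).$$

(b) *$\iota_n/\Lambda_n\to\iota:=\frac12\inf\{d(0,g0):g\in G\setminus\{\mathrm{id}\}\}$, where $\inf\emptyset=\infty$.*

(c) *Let $z=\pi_0a$ and $w=\pi_0b$. Then $f^n(z)=f^n(w)$ for some $n$ if and only if $H_0a\in G\cdot H_0b$.*

*Proof.* (a) We have $e_n(a,b)=\min_{\gamma\in\Gamma_n}d_n(a,\gamma b)$, so $(*)$ gives $\limsup e_n\le e$. For a minimising $\gamma$, the point $\gamma b$ stays bounded, since $d(a,\gamma b)\le d_n(a,b)$. By (3),
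$$e_n(a,b)=d(H_na,\chi_n(\gamma)H_nb)+o(1)\ge e(a,b)+o(1).$$
Convergence is locally uniform because $e_n$ is $1$-Lipschitz for $d_n$ in each variable.

(b) We have $2\iota_n/\Lambda_n=\min_{\gamma\ne\mathrm{id}}d_n(0,\gamma0)$. Again $(*)$ gives the upper bound. Along any subsequence where the minimum is bounded, a minimising $\gamma$ satisfies $\chi_n(\gamma)0=H_n(\gamma0)\ne0$ for large $n$. Then (3) gives the lower bound.

(c) Put $a_n=f_{0,n}(a)$ and $b_n=f_{0,n}(b)$. If $a_n=\gamma b_n$ with $\gamma\in\Gamma_n$, then $H_0a=\chi_n(\gamma)H_0b$. Conversely, let $H_0a=gH_0b$ and take $\gamma_n$ from $(*)$. Then $H_n(a_n)=H_n(\gamma_nb_n)$, and both arguments stay bounded. So $a_n=\gamma_nb_n$ for large $n$. ∎

Since $f_{0,n}\to H_0$, part (a) gives the locally uniform limit
$$u_n(\pi_0a,\pi_0b)/\Lambda_n\to e(H_0a,H_0b).\tag{5}$$

In each of the two cases below we also find subgroups $G_n\subset G$ with the following properties, for every $R$ and all $n$ sufficiently large in terms of $R$.

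* **(P1)** If $\gamma\in\Gamma_n$ and $\gamma0\in B_R$, then $\chi_n(\gamma)\in G_n$.
* **(P2)** If $g\in G_n$ and $g0\in B_R$, then $g=\chi_n(\gamma)$ for some $\gamma\in\Gamma_n$ with $\gamma0\in B_{R+1}$.

### The case $\iota>0$

Only finitely many $g\in G$ have $g0\in B_R$. So $G$ acts freely and properly discontinuously, and by $(*)$ the groups $G_n=G$ satisfy (P1) and (P2).

Let $S=M/G$. The maps $H_n$ descend to $\Phi_n:U_n\to S$. With $\Phi=\Phi_0$, the assertions about $\kappa$ and about merging orbits follow from (5) and Lemma 4(c).

It remains to show that $S$ is a plane domain. Suppose $a,b\in B_R$ and $H_na=gH_nb$ with $g\in G$. Then $g0$ is bounded in terms of $R$. For large $n$, (P2) gives $H_na=H_n(\gamma b)$ with $\gamma b$ bounded in terms of $R$, so $a=\gamma b$.

Hence $\Phi_n$ is injective on $\pi_n(\operatorname{int}B_R)$ for large $n$. By Rouché's theorem, the image of this set contains the projection of $B_{R-1}$. Thus every relatively compact subdomain of $S$ embeds conformally in $\mathbb C$. So $S$ is non-compact and planar, and by Koebe's uniformisation theorem for planar surfaces it is isomorphic to a domain in $\mathbb C$.

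If $\Lambda=0$, then $G$ consists of translations, so $S$ is the plane or a cylinder.

### The case $\iota=0$

For large $n$, let $\sigma_n\in\Gamma_n\setminus\{\mathrm{id}\}$ minimise $d_n(0,\sigma_n0)$. By (4), $\sigma_n\to\mathrm{id}$ locally uniformly.

*Claim. For each $R$ and all large $n$, every $\gamma\in\Gamma_n$ with $\gamma0\in B_R$ is a power of $\sigma_n$.*

We use the Margulis lemma [4, Chapter D]: in a torsion-free Fuchsian group, the elements moving a given point by less than a universal constant generate a cyclic group.

Both $\sigma_n$ and $\gamma^{-1}\sigma_n\gamma$ move $0$ by a $d_n$-distance tending to zero, uniformly in $\gamma$. The hyperbolic distance $\Lambda_nd_n$ is no larger. So the two elements lie in one cyclic group, and have the same fixed points at infinity. Therefore $\gamma$ preserves the fixed-point set of $\sigma_n$. The stabiliser of this set in the torsion-free Fuchsian group $\Gamma_n$ is cyclic. For a non-trivial non-elliptic isometry $g$, the distance from $0$ to $g^j0$ increases strictly with $|j|$. By minimality, $\sigma_n$ generates the stabiliser. This proves the claim.

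Put $s_n=\chi_n(\sigma_n)$ and $G_n=\langle s_n\rangle$. The claim gives (P1).

For (P2), suppose $s_n^k0\in B_R$. Then $H_n(\sigma_n^j0)=s_n^j0\in B_R$ for all $j$ between $0$ and $k$. For large $n$, consecutive points $\sigma_n^j0$ are less than $1$ apart, and $H_n$ maps no point of $B_{R+2}\setminus B_{R+1}$ into $B_R$. So these points never leave $B_{R+1}$, and we may take $\gamma=\sigma_n^k$.

By the claim and $(*)$, each element of $G$ is a power of $s_n$ for all large $n$. By (3), $d(0,s_n0)\sim2\iota_n/\Lambda_n\to0$.

Fix a non-trivial element of $G$. It lies in a unique one-parameter group of non-elliptic isometries. That group contains all its non-elliptic roots, hence $s_n$ for large $n$, hence $G$. Choose a conformal map $T:M\to\{x+iy:y\in I\}$ conjugating this one-parameter group to the real translations. According as the group is hyperbolic, parabolic or Euclidean, we may take the interval and the metric to be
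$$I=(0,\pi),\ \ \frac{|d\zeta|}{\Lambda\sin y};\qquad I=(0,\infty),\ \ \frac{|d\zeta|}{\Lambda y};\qquad I=\mathbb R,\ \ |d\zeta|.$$

Then $s_n$ becomes translation by $\pm\ell_n$, with $\ell_n\asymp\iota_n/\Lambda_n$, and $G$ becomes a dense subgroup of $\mathbb R$. Let $\Psi=T\circ H_0$, regarded as a multivalued function on $U$. By density, the right side of (5) is the distance between the horizontal lines at heights $h(z)$ and $h(w)$. Integrating the metric vertically and using $u=\Lambda\kappa$ gives the three formulas. Lemma 4(c) gives the assertion about merging orbits. ∎

In particular, a tame domain is contracting if and only if $\Lambda=0$.

## 4. Proof of Theorem C

We use the hyperbolic difference quotient of Beardon and Minda [2].

**Lemma 5.** *Let $F:\mathbb D\to\mathbb D$ be holomorphic, with $F(0)=0$ and $|F'(0)|=1-\tau$. For $|a|,|b|\le r<1$,*
$$d_{\mathbb D}(a,b)-d_{\mathbb D}(Fa,Fb)\asymp\tau\,d_{\mathbb D}(a,b),$$
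*with constants depending only on $r$.*

*Proof.* Put $[a,b]=|a-b|/|1-\bar ba|$ and $Q(a,b)=[Fa,Fb]/[a,b]$, extended continuously to the diagonal. The function $Q$ is symmetric. For fixed $b$ it is the modulus of a holomorphic map $k:\mathbb D\to\overline{\mathbb D}$. For any such map, the Schwarz–Pick lemma gives
$$\tfrac{1-r}{1+r}(1-|k(0)|)\le1-|k(a)|\le\tfrac{1+r}{1-r}(1-|k(0)|).$$
Applying this in each variable gives $1-Q(a,b)\asymp1-Q(0,0)=\tau$. Finally, $d_{\mathbb D}=2\operatorname{artanh}[\cdot,\cdot]$, and $\operatorname{artanh}$ is bi-Lipschitz on compact subintervals of $[0,1)$. ∎

Now let $\Lambda>0$ and put $\tau_n=1-\Lambda/\Lambda_n\asymp\Lambda_n-\Lambda$. Apply Lemma 5 to $F(\xi)=\Lambda H_n(\xi/\Lambda_n)$. Since $\tau_n\to0$, for each $R$ there are $c,C>0$ such that, for large $n$ and $a,b\in B_R$,
$$(1+c\tau_n)\Lambda\,d(H_na,H_nb)\le\Lambda_nd_n(a,b)\le(1+C\tau_n)\Lambda\,d(H_na,H_nb).\tag{6}$$

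Let $z=\pi_0a$ and $w=\pi_0b$, with $a,b$ in a fixed compact set whose projection contains $K$. The points $a_n=f_{0,n}(a)$ and $b_n=f_{0,n}(b)$ are uniformly bounded. We compare
$$u_n=\min_{\gamma\in\Gamma_n}\Lambda_nd_n(a_n,\gamma b_n)\qquad\text{with}\qquad v_n:=\min_{g\in G_n}\Lambda\,d(H_0a,gH_0b).$$
Comparison with the identity shows that the minimisers in both expressions move $0$ a uniformly bounded distance.

For a minimising $\gamma$, (P1) and the left inequality in (6) give $u_n\ge(1+c\tau_n)v_n$. For a minimising $g$, (P2) and the right inequality give $u_n\le(1+C\tau_n)v_n$. Hence
$$u_n^2-v_n^2\asymp\tau_nv_n^2.\tag{7}$$
If $\iota>0$, then $v_n=u$ and we are done.

If $\iota=0$, we use the formulas for the hyperbolic distance $\delta$ between $x+iy$ and $x'+iy'$ in the strip and in the half-plane:
$$\cosh\delta=1+\frac{\cosh(x-x')-\cos(y-y')}{\sin y\,\sin y'},\qquad\cosh\delta=1+\frac{(x-x')^2+(y-y')^2}{2yy'}.$$
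Take $y=h(z)$ and $y'=h(w)$, which lie in a compact subset of $I$. Then $|x-x'|=\theta_n$ gives $\delta=v_n$, and $x=x'$ gives $\delta=u$. As $v_n$ is uniformly bounded,
$$v_n^2-u^2\asymp\cosh v_n-\cosh u\asymp\theta_n^2.$$
Adding this to (7) gives
$$u_n^2-u^2\asymp\tau_n(u^2+\theta_n^2)+\theta_n^2\asymp\tau_nu^2+\theta_n^2.\qquad∎$$

## 5. Proof of Theorem A

**Part 1.** By Theorem B, every neighbourhood of $p$ contains a point $w_*$ with $\kappa(p,w_*)>0$.

If $\Lambda=0$, then $u=0$ and $R_n\asymp\Lambda_n$ for large $n$. Theorem B gives $u_n=O(\Lambda_n)$ uniformly on $K\times K$, and $u_n(p,w_*)\asymp\Lambda_n$. This proves all the assertions.

Let $\Lambda>0$. Theorem C shows that $\theta_n=O(u_n)$. So, at points of $K\times K$ where $u_n\neq0$,
$$u_n-u\le\frac{u_n^2-u^2}{u_n}=O\big((\Lambda_n-\Lambda)u+\theta_n\big)=O(R_n).$$
Here we used $\theta_n\le\ell_n\asymp\iota_n$ when $\iota=0$.

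Conversely, assume (1). Theorem C at $(p,w_*)$ gives $\Lambda_n-\Lambda=O(\varepsilon_n)$. It remains to show that $\ell_n=O(\varepsilon_n)$ when $\iota=0$.

A branch of $\Psi$ near $p$ is open. So there is a non-degenerate compact interval $J$ such that each $s\in J$ equals $\Psi(w)-\Psi(p)$ for some $w$ satisfying (1). For this $w$ we have $u(p,w)=0$, and Theorem C gives $\operatorname{dist}(s,\ell_n\mathbb Z)=O(\varepsilon_n)$. Thus $J$ is the union over $k\in\mathbb N$ of the closed sets
$$\{s\in J:\operatorname{dist}(s,\ell_n\mathbb Z)\le k\varepsilon_n\text{ for all }n\ge k\}.$$
By Baire's theorem, one of them contains an interval. Since $\ell_n\to0$, that interval contains an odd multiple of $\ell_n/2$ for all large $n$. Hence $\ell_n\le2k\varepsilon_n$ for large $n$.

**Part 2.** By Part 1 and Proposition 1, we may assume $u\equiv0$. Baire's theorem gives a non-empty open set $V\subset U$ with $\operatorname{diam}_{U_n}f^n(V)=O(\varepsilon_n)$. Choose a universal covering $\mathbb D\to U$ and $r\in(0,1/2)$ such that $\{|\zeta|<2r\}$ is mapped into $V$. Lift $f^n$ to $\tilde F_n:\mathbb D\to\mathbb D$ with $\tilde F_n(0)=0$.

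As in [7], we use Landau's theorem. For $|a|\le r$, the image under $\tilde F_n$ of $\{|\zeta-a|<r\}$ contains a Euclidean disc of radius $t=c_0r|\tilde F_n'(a)|$, with $c_0>0$ absolute. It therefore contains a hyperbolic disc of radius $t$. This projects onto a metric ball of radius $t$ in $U_n$, contained in $f^n(V)$.

That ball has diameter at least $t$, since $U_n$ is connected and has infinite diameter. Hence $\tilde F_n'$, and so $\tilde F_n$, is $O(\varepsilon_n)$ uniformly on $\{|\zeta|\le r\}$.

Choose $s\in(r,1)$ such that the projection of $\{|\zeta|\le s\}$ contains $K$. On this disc, Hadamard's three circles theorem gives $\tilde F_n=O(\varepsilon_n^\alpha)$ with $\alpha=\log s/\log r$. Also $|\tilde F_n|\le s$ there, so Euclidean and hyperbolic distances between image points are comparable. The result follows. ∎

**Remark.** These results contain the main theorem of [7].

* If $u(p,\cdot)$ vanishes near $p$, then $U$ is contracting, by Proposition 1 and Theorem B.
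* Semi-contraction near $p$ excludes $\iota=0$, since $u(p,\cdot)$ would then vanish on a curve through $p$. Theorem C then forces $\Lambda_n>\Lambda$ for all $n$, and gives $u_n>u>0$ for every pair whose orbits do not merge.
* The isometric case is Theorem A with $\varepsilon_n=0$. It needs no uniformity assumption.

## 6. Proof of Theorem D

We use Runge approximation in the manner of Eremenko and Lyubich [5]; compare [3].

**Lemma 6.** *For $n\ge0$, let $D_n$ be a bounded domain, $E_n$ a compact set disjoint from $\overline{D_n}$, $Z_n\subset D_n$ a finite set, and $\eta_n>0$. Let $\varphi_n$ be holomorphic near $\overline{D_n}$, with $\varphi_n(\overline{D_n})\subset D_{n+1}$.*

*Then there are numbers $t_n$ and a transcendental meromorphic function $f$ with an orbit of wandering domains $U_n=t_n+W_n$ such that:*

* *$D_n\subset W_n\subset\mathbb C\setminus E_n$;*
* *$F_n(z):=f(z+t_n)-t_{n+1}$ maps $D_n$ into $D_{n+1}$, and $|F_n-\varphi_n|<\eta_n$ on $\overline{D_n}$;*
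* *$F_n=\varphi_n$ and $F_n'=\varphi_n'$ on $Z_n$.*

*If every $\overline{D_n}\cup E_n$ has connected complement, then $f$ can be chosen entire.*

*Proof.* Decrease $\eta_n$ so that the $\eta_n$-neighbourhood of $\varphi_n(\overline{D_n})$ lies in $D_{n+1}$. Choose $t_0\ge4$ and $t_{n+1}\ge t_n^{\,n+2}$ so large that
$$C_n:=t_n+(\overline{D_n}\cup E_n)\subset\{t_n/2<|z|<2t_n\}.$$
Put $\Delta_0=\overline{\mathbb D}$ and $\Delta_{n+1}=\{|z|\le2t_n\}$. Then $C_n\subset\Delta_{n+1}\setminus\Delta_n$.

Starting from $q_{-1}=0$, use Runge's theorem on $\Delta_n\cup C_n$ to choose rational functions $q_n$ as follows. The difference $q_n-q_{n-1}$ is holomorphic and as small as we wish on $\Delta_n$. The function $q_n$ approximates $t_{n+1}+\varphi_n(z-t_n)$ on $t_n+\overline{D_n}$, and approximates $0$ on $t_n+E_n$. By adding a small Hermite interpolation polynomial, we impose the required values and derivatives on $\bigcup_{j\le n}(t_j+Z_j)$.

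New finite poles are needed only in bounded complementary components of $\Delta_n\cup C_n$. They therefore lie in $\Delta_{n+1}$ and miss the later sets $C_m$. Under the last hypothesis of the lemma, no finite poles are needed.

If the errors decrease fast enough, $q_n$ converges to a meromorphic function $f$ with the stated approximation and interpolation properties, and with $|f|<1/2$ on $\overline{\mathbb D}\cup\bigcup(t_n+E_n)$. This set lies in an attracting basin. The iterates tend to infinity uniformly on $t_n+D_n$, which therefore lies in a Fatou component $U_n$ disjoint from that basin.

Suppose $U_n=U_{n+k}$ with $k\ge1$, and take $z\in t_n+D_n$. By the Schwarz–Pick lemma, the hyperbolic distance between $f^j(z)$ and $f^{j+k}(z)$ in $\mathbb C\setminus\overline{\mathbb D}$ is bounded in $j$. But this distance is at least
$$\log\frac{\log|f^{j+k}(z)|}{\log|f^j(z)|},$$
which tends to infinity. So the $U_n$ are wandering. The same growth shows that $f$ is transcendental. ∎

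If $E_n=\partial D_n'$ for a bounded domain $D_n'\supset\overline{D_n}$, then $D_n\subset W_n\subset D_n'$.

### Parts 1 and 2

Define $P_n$ and $x_n$ using $(\lambda_n^*)$. Since (T) fails, $\prod\lambda_n^*=0$, so $x_n(r)\to0$ for every $r$. Given $0<r<r'<1$, choose
$$0<r_0<r_1<\dots<r<r'<s_0<s_1<\dots<1.$$
Apply Lemma 6 with
$$D_n=\{|z|<s_n\},\qquad E_n=\{2,3\},\qquad\varphi_n=P_n,\qquad Z_n=\{0,x_n(r')\},$$
and with $\eta_n=x_{n+1}(r_{n+1})-x_{n+1}(r_n)$. This gives an entire function. Take $z_0=t_0$ and $w'=t_0+r'$.

Since $D_0\subset W_n\subset\mathbb C\setminus\{2,3\}$, the hyperbolic density and distance of $W_n$ are uniformly comparable to the Euclidean ones on $\{|z|\le r'\}$. The interpolation conditions therefore give
$$\Lambda_n\asymp\lambda_0^*\cdots\lambda_{n-1}^*,\qquad u_n(z_0,w')\asymp x_n(r')\to0.$$
As $|P_n(z)|\le P_n(|z|)$, induction shows that $F_{n-1}\circ\dots\circ F_0$ maps $\{|z|\le r_0\}$ into $\{|z|\le x_n(r_n)\}$. So (1) holds with $p=z_0$ and $\varepsilon_n=x_n(r)$.

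For Part 1, choose $r$ at which (T) fails. Lemma 2 gives $u_n(z_0,w')/\varepsilon_n\to\infty$.

For Part 2, take $\lambda_n^*=e^{-2^n}$ and $r=1/e$. Then $\Lambda_n\asymp e^{-2^n}$. From $x^2\le P_n(x)\le x(x+\lambda_n^*)$, induction gives
$$x_n(r)\le\tfrac12(2/e)^{2^n},\qquad x_n(r')\ge(r')^{2^n}.$$
It now suffices to choose $r'>(2/e)^\alpha$.

### Part 3

In every example below, $\lambda_n$ is bounded away from zero, so $U$ is tame.

*Hyperbolic $S$.* Exhaust $S$ by bounded domains $D_n\Subset D_{n+1}$ containing a point $c$. Take $E_n=\partial D_{n+1}$, $\varphi_n=\mathrm{id}$, $Z_n=\{c\}$ and $z_0=t_0+c$. Then $W_n$ increases to $S$.

By Hejhal's theorem [9], the universal coverings $\mathbb D\to W_n$ sending $0$ to $c$ with positive derivative converge locally uniformly to the corresponding covering of $S$. In particular, the hyperbolic densities $\rho_{W_n}$ and distances $d_{W_n}$ converge locally uniformly to those of $S$.

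Since $F_n'(c)=1$, we get $\Lambda=\rho_S(c)/\rho_{W_0}(c)>0$, and $\pi_n'(0)$ is independent of $n$. So $\pi_n-t_n$ converges to a universal covering $\pi:M\to S$. Lemma 4(a) gives $e(a,b)=d_S(\pi a,\pi b)/\Lambda$. Hence the closures of the $G$-orbits are the fibres of $\pi$, which are discrete. Therefore $\iota>0$ and $M/G\cong S$.

*The plane.* Take $D_n=\mathbb D$, $E_n=\{|z|=2\}$, $\varphi_n(z)=z/2$, $Z_n=\{0\}$ and $z_0=t_0$. Then $\Lambda_n\asymp2^{-n}$ and $\inf\iota_n>0$. So $\iota=\infty$, $G$ is trivial, and $S=\mathbb C$.

*The remaining four models.* For an open interval $J$, put $A(J)=\{z:\log|z|\in J\}$. Let $J_n\Subset J_{n+1}$ be bounded open intervals containing $0$, with union $J$, and let $k\in\{1,2\}$. Take
$$D_n=A(k^nJ_n),\quad D_n'=A(k^nJ_{n+1}),\quad E_n=\partial D_n',\quad\varphi_n(z)=z^k,\quad Z_n=\{1\},$$
and $z_0=t_0+1$. Note that $(f^n)'(z_0)=k^n$.

First let $J_n=(-n-1,n+1)$. On $\{1/2\le|z|\le2\}$ we have $\rho_{W_n}\asymp k^{-n}/(n+1)$. The unit circle is essential in $W_n$, and every essential loop at $1$ leaves $\{|z-1|<1/2\}$. Hence
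$$\Lambda_n\asymp\frac1{n+1},\qquad\iota_n\asymp\frac{k^{-n}}{n+1}.$$
For $k=1$ we get $0<\iota<\infty$, so $S$ is a cylinder, that is, $S\cong\mathbb C\setminus\{0\}$. For $k=2$ we get $\iota=0$ and $I=\mathbb R$.

Finally let $k=2$, and let $J=(-1,1)$ or $J=(-1,\infty)$. Now $\rho_{W_n}\asymp2^{-n}$ on the unit circle, so $\Lambda>0$ and $\iota=0$. Take $\eta_n<\min_{\overline{D_n}}|z|^2$, so that $F_n$ doubles winding numbers about $0$.

Let $\gamma\in\Gamma_N$ correspond to the unit circle. For large $N$, the point $\gamma0\ne0$ is close to $0$, so $g=\chi_N(\gamma)\ne\mathrm{id}$ by (3). The element $\gamma_m$ corresponds to a loop in $D_m$ of winding number $2^{m-N}$.

The core geodesic of $A(J')$ has length $2\pi^2/|J'|$. Since $D_m\subset W_m\subset D_m'$, the hyperbolic translation length of $\gamma_m$ lies between
$$2^{1-N}\pi^2/|J_{m+1}|\qquad\text{and}\qquad2^{1-N}\pi^2/|J_m|.$$
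Translation length is continuous, so $g$ has translation length $2^{1-N}\pi^2/|J|$. If $J$ is bounded, then $g$ is hyperbolic and $I=(0,\pi)$. Otherwise $g$ is parabolic and $I=(0,\infty)$. ∎
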